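\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\KK}{{\mathbb K}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[The weak Lefschetz property via the binomial theorem]
{The weak Lefschetz property for powers of linear forms in $\KK[x,y,z]$, via the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Schenck and
Seceleanu that, in characteristic zero, a quotient of $\KK[x,y,z]$ by powers of
linear forms has the Weak Lefschetz Property. The proof uses only the binomial
theorem and linear algebra, and it exhibits explicit Lefschetz elements.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:one}
Fix a field $\KK$ of characteristic zero, a homogeneous ideal
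$I\subseteq S=\KK[x,y,z]$, and put $A=S/I$. A linear form $\ell$ determines
multiplication maps
\[
\mu_\ell\colon A_{j-1}\stackrel{\cdot\ell}{\longrightarrow}A_j,\qquad j\ge 1.
\]
One says that $A$ has the {\em Weak Lefschetz Property} (WLP) when $\ell$ can be
chosen so that each of these maps has maximal rank, that is, is injective or
surjective. Harima-Migliore-Nagel-Watanabe \cite{HMNW} proved WLP for Artinian
complete intersections in $S$ by means of the syzygy bundle, a method developed
further by Brenner-Kaid \cite{BK}.

In \cite{SS}, Schenck and Seceleanu prove WLP for every Artinian quotient of $S$
by powers of linear forms. They restrict the syzygy bundle to a general line,
find its splitting type from the free resolutions of Geramita-Schenck \cite{GS},
and finish with a cohomology computation in several cases. The shortest later
proof known to us is that of Migliore--Mir\'o-Roig--Nagel \cite{MMN}, which adds
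one generator at a time using an exchange lemma (\cite[Proposition~2.1]{MMN}; see
also \cite[Proposition~3.1]{MN}). As described in \cite[\S 1]{MN}, it has two
further inputs, both from \cite{HMNW}: the Strong Lefschetz Property for all
Artinian quotients of a polynomial ring in two variables, and WLP for complete
intersections in three variables.

The proof in this note has no induction and quotes no earlier result. We reduce
the generators modulo $\ell$. Expanding $(y+tz)^j$ shows that in degree $j$ the
reduced generators either generate all binary forms or satisfy no relation. In
the first case $\mu_\ell$ is surjective, and in the second it is injective.

Each of the two steps has a history. The statement about binary forms is
classical: its independence half is Jordan's lemma (see \cite[Lemma~1.35]{IK}),
it is equivalent to the Hilbert function formula of \cite{GS}, and our proof of
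it is the binary case of the apolarity argument of Emsalem-Iarrobino \cite{EI},
written out by hand. That the absence of relations modulo $\ell$ forces
injectivity appears in cohomological form in \cite{BK,SS,HSS}. The closest
earlier work is that of Migliore-Nagel \cite[\S 4]{MN}. There, Proposition~4.2
derives this injectivity criterion from the snake lemma, and Proposition~4.3 uses
the Hilbert function of $A/\ell A$, together with the theorem of \cite{SS}, to
locate the degree where injectivity ends. Our contribution is to observe that
these two steps already prove that theorem, and to carry them out from scratch.
We obtain
\vskip .05in
\noindent{\bf Theorem} (Schenck-Seceleanu) If $I\subseteq\KK[x,y,z]$ is generated
by powers of linear forms, then $\KK[x,y,z]/I$ has WLP.

\section{Proof of the theorem}\label{sec:two}
Let $I=\langle l_1^{d_1},\ldots,l_n^{d_n}\rangle$, with $l_i\in S_1$ nonzero and
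$n,d_i\ge1$. If two of the $l_i$ are proportional, then one of the two powers is
a redundant generator, so we assume that the $l_i$ are pairwise nonproportional.
Write $R=\KK[y,z]$, and for $j\ge1$ set
\[
M_j=\sum_{d_i\le j}(j-d_i+1).
\]

\begin{lem}\label{binary}
Let $\lambda_i=y+a_iz$, where $a_1,\ldots,a_n\in\KK$ are distinct. The map
\[
\sigma\colon\bigoplus_{d_i\le j}R_{j-d_i}\longrightarrow R_j,\qquad
(g_i)\longmapsto\sum g_i\lambda_i^{d_i},
\]
is injective if $M_j\le j+1$, and surjective if $M_j\ge j+1$.
\end{lem}

\begin{proof}
To a linear functional $\phi$ on $R_j$, attach the polynomial
\[
F_\phi(t)=\phi\big((y+tz)^j\big)=\sum_{k=0}^j\binom jk\,\phi(y^{j-k}z^k)\,t^k .
\]
The binomial coefficients are nonzero in $\KK$, so $\phi\mapsto F_\phi$
identifies the dual of $R_j$ with the polynomials in $t$ of degree at most $j$.
Since $y+tz=\lambda_i+(t-a_i)z$, we also have
\[
F_\phi(t)=\sum_{k=0}^j\binom jk\,\phi(\lambda_i^{j-k}z^k)\,(t-a_i)^k .
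\]
The forms $\lambda_i^{j-k}z^k$ with $0\le k\le j-d_i$ span
$\lambda_i^{d_i}R_{j-d_i}$, so $\phi$ kills this space exactly when
$(t-a_i)^{j-d_i+1}$ divides $F_\phi$. Thus $\phi$ kills the image of $\sigma$
exactly when $F_\phi$ is a multiple of $\prod_{d_i\le j}(t-a_i)^{j-d_i+1}$, a
polynomial of degree $M_j$. Its multiples of degree at most $j$ form a space of
dimension $\max(j+1-M_j,0)$. Hence $\sigma$ has rank $\min(M_j,j+1)$, while its
source has dimension $M_j$ and its target has dimension $j+1$.
\end{proof}

\begin{thm}\label{mainT}
Let $\ell\in S_1$ lie in none of the subspaces $\KK l_i+\KK l_k$. Then
$\mu_\ell\colon A_{j-1}\to A_j$ is injective if $M_j\le j+1$, and surjective if
$M_j\ge j+1$. In particular, $A$ has WLP.
\end{thm}

\begin{proof}
Since $\KK$ is infinite, finitely many proper subspaces do not cover $S_1$, so
such forms $\ell$ exist. The images of the $l_i$ in $S/\langle\ell\rangle$ are
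nonzero and pairwise nonproportional. Choose coordinates with $x=\ell$ and with
$z$ proportional to none of these images. After rescaling the $l_i$, we have
$l_i\equiv y+a_iz \pmod x$ with the $a_i$ distinct, so Lemma~\ref{binary}
applies.

If $\sigma$ is surjective, then every form of degree $j$ is congruent modulo $x$
to an element of $I_j$. This says that $\mu_\ell$ is surjective.

If $\sigma$ is injective, take $f\in S_{j-1}$ with $xf\in I$, and write
\[
xf=\sum_{d_i\le j}g_i\,l_i^{d_i},\qquad g_i\in S_{j-d_i}.
\]
Setting $x=0$ shows that $(g_i(0,y,z))$ is in the kernel of $\sigma$. So
$g_i=xh_i$ for all $i$, and cancelling $x$ gives $f=\sum h_il_i^{d_i}\in I$. This
says that $\mu_\ell$ is injective.
\end{proof}

The hypothesis on $\ell$ holds for a general linear form, and $A$ was not
required to be Artinian. The next example shows that some hypothesis on $\ell$ is
needed.

\begin{exm}
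For $I=\langle x^3,y^3,z^3,(x+y+z)^3\rangle$ we have $M_3=4$, so any $\ell$ as in
Theorem~\ref{mainT} gives an isomorphism $A_2\to A_3$. For $\ell=x+y$, the ring
$A/\ell A\simeq\KK[y,z]/\langle y^3,z^3\rangle$ is nonzero in degree three. The
map $A_2\to A_3$ is then not surjective, and so does not have maximal rank.
\end{exm}

\noindent The proof of Lemma~\ref{binary} is the only place where it matters that
two variables remain after setting $\ell=0$.

\begin{exm}
The cubes of five general linear forms in three variables give a map $\sigma$ in
degree four between two spaces of dimension $15$. It is not an isomorphism,
because the square of the conic through the five dual points is apolar to its
image. As explained in \cite{HSS}, this accounts for the failure of WLP for five
general cubes in four variables.
\end{exm}

\vskip .05in
\noindent{\bf Concluding Remarks} Apart from ensuring that $\KK$ is infinite, the
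assumption on the characteristic is used only to know that $\binom jk\ne0$. Over
an infinite field of characteristic $p$, the proof is therefore valid in all
degrees $j<p$. If $n\ge2$ and $j=d_1+d_2-1$, then $M_j\ge j+1$, and once
$A/\ell A$ vanishes in one degree it vanishes in all higher degrees. So
Theorem~\ref{mainT} also gives WLP over such a field whenever $p\ge d_1+d_2$.

\end{document}
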